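# $\widetilde O(\sqrt T)$ Swap Regret in General-Sum Markov Games without Shared Randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a normal-form game, agents who learn independently can all keep their swap regret small. Erez et al. (2023) asked whether this remains true in general-sum Markov games, with regret measured against Markov deviations. Their affirmative proof was later found to contain an error, and the unconditional guarantees known today need a number of episodes exponential in the episode length. In this work, we resolve the question with polynomial dependence on every parameter. We give an algorithm with $\widetilde O(\sqrt T)$ swap regret under full-information feedback, and one with $\widetilde O(T^{2/3})$ swap regret under bandit feedback. They use no communication, no shared randomness and no assumption on the transitions. The main new ingredient is a dichotomy: either the visited states supply the agents with a common random seed, or the game is so close to deterministic that no seed is needed.

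## 1. Introduction

No-regret learning gives a decentralized account of how equilibrium play can arise. When all agents in a normal-form game run a suitable algorithm, each has small regret, and the empirical play approaches the set of correlated equilibria (CE) (Blum and Mansour, 2007). Optimistic algorithms reduce the regret in self-play from $\sqrt T$ to polylogarithmic (Syrgkanis et al., 2015; Daskalakis et al., 2021; Anagnostides et al., 2022), and for external regret to a constant (Liu et al., 2026; Abbadi et al., 2026).

In Markov games, finding an equilibrium and having low regret are different tasks. Mao et al. (2024) and Cai et al. (2024) find an $\widetilde O(T^{-1})$-approximate CE in $T$ iterations. However, they do not bound the regret of the policies actually played, and executing their output requires common randomness. Against history-dependent deviations, efficient no-regret learning is impossible under standard complexity assumptions (Foster et al., 2023). This leaves the question of Erez et al. (2023): *can independent learners efficiently attain sublinear regret against Markov deviations?*

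The original answer of Erez et al. contained an error, pointed out by Gatmiry and Golowich and recorded in an addendum to their paper. The corrected bound is $\widetilde O(T^{1/2+\alpha})$, provided that all coordinates of the iterates stay of order at least $T^{-\alpha}$. This condition is not guaranteed, and the bound can be vacuous. Yorulmaz et al. (2026) obtain unconditional external regret $O(T^{1-3/(3H+1)})$ for episode length $H$. Their bound also covers history-dependent deviations, but it needs $\epsilon^{-\Omega(H)}$ episodes to certify average regret $\epsilon$.

**Table 1.** Individual regret of independent learners in general-sum Markov games.

| Feedback | Regret | Notion | Condition |
|---|---|---|---|
| Full | $O(\log T)$ (Erez et al.) | swap, Markov | independent transitions |
| Full | $\widetilde O(T^{1/2+\alpha})$ (Erez et al.) | swap, Markov | iterates stay above $T^{-\alpha}$ |
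| Full | $O(T^{1-3/(3H+1)})$ (Yorulmaz et al.) | external, history-dependent | none |
| Full | $\widetilde O(\sqrt T)$ (**Theorem 2**) | swap, Markov | none |
| Bandit | exponent tending to 1 as $H$ grows (Yorulmaz et al.) | external, history-dependent | reachability |
| Bandit | $\widetilde O(T^{2/3})$ (**Theorem 3**) | swap, Markov | none |

**Contributions.** We answer the question affirmatively under both kinds of feedback (Table 1). We build on the approach of Mao et al. (2024), which has three parts:

- Freezing the value estimates during a stage turns each state into a normal-form game.
- Non-negativity of swap regret bounds the second-order path length, which makes the per-state regret logarithmic.
- The output policy draws a common iteration index at every step.

If the agents could learn in this way for $K$ iterations and then play the output, their regret would be about $K+T/K$. Two obstacles stand in the way.

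The first is that the agents have no common randomness. In Section 3 we show that the indices matter only when the state path is random, and that the path then supplies the randomness itself. The second is that the agents observe Q-values of the policies they play, not of their value estimates. In Section 4 we recover the latter exactly from $S+1$ episodes, where $S$ is the number of states. Section 5 combines the first idea with exploration to handle bandit feedback.

**Further related work.** Output policies that resample past iterations originate with Bai et al. (2020). V-learning (Jin et al., 2021) and the Markov-equilibrium algorithms of Daskalakis et al. (2023), Cui et al. (2023) and Wang et al. (2023) rely on shared randomness. Our exploration scheme follows the policy covers and doubling rules of the last three works. Learning an equilibrium and then replaying it is a familiar route to low regret when shared randomness is available; see the discussion in Foster et al. (2023). Generating correlation from observed play is a classical theme in repeated games (Lehrer, 1991; Aumann and Maschler, 1995). We use the bit extractor of von Neumann (1951) and sampling with bounded independence (Bellare and Rompel, 1994).

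## 2. Preliminaries

**Markov game.** There are $N\ge2$ agents, $H$ steps, a state space $\mathcal S$ of size $S$, and a fixed initial state $s_1$. Agent $i$ has an action set $\mathcal A_i$ of size $A_i$, with $2\le A_i\le A$, and rewards $r_{h,i}(s,\boldsymbol a)\in[0,1]$. The transition kernel is $P_h(\cdot\mid s,\boldsymbol a)$.

Let $\Pi$ be the set of product Markov policies. We write $V^\pi_{h,i}(s)$ for agent $i$'s expected reward from step $h$ onward, with $V^\pi_{H+1,i}=0$. We write $P_hV$ for the expected value of $V$ at the next state. For a function $Q(s,\boldsymbol a)$, the expression $[Qx_{-i}](s,a_i)$ is its expectation when the other agents play $x_{-i}(s)$.

**Protocol and feedback.** In each of $T\ge2$ episodes, every agent chooses a Markov policy using only its own past observations and private coins. The resulting policy $\pi^t\in\Pi$ is then played. All agents see the *path* $(s_1,\dots,s_H)$, as they must in order to act. They do not see one another's actions, rewards or policies. They know $N,H,S,A,T$, a confidence level $\delta\in(0,1)$, and a common numbering of the states.

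Under *bandit feedback*, an agent also sees its own actions and rewards along the path. Under *full-information feedback*, as in Erez et al. (2023), it receives the exact values
$$[(r_{h,i}+P_hV^{\pi^t}_{h+1,i})\pi^t_{h,-i}](s,a_i)\qquad\text{for all }h,s,a_i .$$

**Swap regret.** A strategy modification $\phi\in\Phi_i$ is a collection of maps $\phi_h^s:\mathcal A_i\to\mathcal A_i$. The policy $\phi\diamond\pi$ applies these maps to agent $i$'s sampled actions. Note that $|\Phi_i|\le A^{HSA}$. Define
$$\operatorname{SwapReg}_i^T=\max_{\phi\in\Phi_i}\sum_{t=1}^T\Big(V_{1,i}^{\phi\diamond\pi^t}(s_1)-V_{1,i}^{\pi^t}(s_1)\Big).$$
Constant maps show that this also bounds the external regret against every Markov policy.

**Tables.** A *table* $x$ of length $K$ consists of strategies $x^k_{h,i}(s)\in\Delta(\mathcal A_i)$ for $k\in[K]$. Each agent holds only its own entries. For $\kappa\in[K]^H$, let $\pi[\kappa]\in\Pi$ use entry $\kappa_h$ at step $h$. With $\mathbb E_\kappa$ denoting the uniform average over $[K]^H$, let
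$$\operatorname{Gap}(x)=\max_{i,\ \phi\in\Phi_i}\mathbb E_\kappa\Big[V_{1,i}^{\phi\diamond\pi[\kappa]}(s_1)-V_{1,i}^{\pi[\kappa]}(s_1)\Big].$$
The coordinates of $\kappa$ are independent. Hence $W^\phi_{h,i}=\mathbb E_\kappa V_{h,i}^{\phi\diamond\pi[\kappa]}$ satisfies
$$W^\phi_{h,i}(s)=\frac1K\sum_{k=1}^K\Big\langle\phi_h^s\diamond x^k_{h,i}(s),\ [(r_{h,i}+P_hW^\phi_{h+1,i})x^k_{h,-i}](s,\cdot)\Big\rangle. \tag{1}$$

**Parameters.** Logarithms are natural unless marked otherwise. Throughout,
$$\iota=2\log\frac{NSAHT}{\delta},\qquad d=2\lceil HSA\iota\rceil,\qquad m=\lceil\log_2(16HT)\rceil,\qquad b=dHm,$$
and $C=48NHb=O(NH^3SA\iota^2)$.

## 3. Correlation without Shared Randomness

In this section, we show how to replay a table as if its indices were drawn independently at every step. We give the procedure in Section 3.1 and its guarantee in Section 3.2.

### 3.1 Algorithm

The obvious way to replay a table is to cycle through the diagonal policies $\pi^{(k)}=\pi[(k,\dots,k)]$. This can fail, because the state at a later step may reveal information about $k$ that a Markov deviation can exploit. Algorithm 1 first tries to obtain common random bits, and cycles only if it fails.

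> **Algorithm 1: Scheduling** (input: a table of length $K\le T$, with $K$ a power of two)
>
> 1. Let $G=2NH$. For $k\in[K]$ and $0\le j\le G$, define $\rho^{k,j}\in\Pi$ by
> $$\rho^{k,j}_{h,i}(s,\cdot)=\tfrac jG\,x^k_{h,i}(s)+\big(1-\tfrac jG\big)\operatorname{Unif}(\mathcal A_i).$$
> 2. For each $(k,j)$, repeat the following $8b$ times. Play $\rho^{k,j}$ in two episodes. If the two paths differ, record the bit 0 if the first is lexicographically smaller, and 1 otherwise.
> 3. If at least $b$ bits were recorded, read the first $b$ as the coefficients of a polynomial $\psi$ of degree less than $dH$ over $\mathbb F_{2^m}$. For fixed distinct field elements $w_{t,h}$, let $\kappa^t_h-1$ be the integer formed by the first $\log_2K$ bits of $\psi(w_{t,h})$.
> 4. Otherwise, let $\kappa_h^t=1+((t-1)\bmod K)$ for every $h$.
> 5. Output the *schedule* $\kappa^1,\dots,\kappa^T$.

The recorded bits depend only on the paths, so all agents compute the same schedule. The number of episodes used is $16b(G+1)K\le CK$.

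### 3.2 Analysis

A *test function* is a map
$$f(\pi)=\mathbb E_{\phi\diamond\pi}\Big[\sum_h g_h(s_h,\boldsymbol a_h)\Big],$$
where $\phi$ is a modification of one agent, $g_h\ge0$, and $\sum_h\max g_h\le1$. Let $\mathcal F$ consist of the test functions $V_{1,i}^{\phi\diamond\pi}(s_1)/H$ for all $i$ and $\phi$, together with at most one more test function fixed before Algorithm 1 starts.

**Theorem 1.** *For any table, with probability at least $1-e^{-\iota}$, the schedule satisfies, for all $f\in\mathcal F$ and $n\le T$,*
$$\Big|\sum_{t=1}^nf(\pi[\kappa^t])-n\,\mathbb E_\kappa f(\pi[\kappa])\Big|\le2\sqrt{dn}+\frac{2NAn}{K}+(n\bmod K).$$

Apply the theorem to a modification $\phi$ and to the identity. It follows that replaying the schedule for at most $T$ episodes costs each agent a swap regret of at most
$$T\operatorname{Gap}(x)+4H\sqrt{dT}+\frac{4HNAT}{K}+2HK. \tag{2}$$

To prove Theorem 1, let $\mu^{k,j}$ be the law of the path under $\rho^{k,j}$, and set
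$$D=\sum_{k,j}\big(1-\|\mu^{k,j}\|_2^2\big).$$
Step 2 records $8bD$ bits in expectation. If $D\ge1/4$, the agents obtain a seed with high probability. The next lemma covers the other case.

**Lemma 1.** (Cycling suffices when the path is predictable) *If $D<1/4$, then every test function satisfies*
$$\Big|\frac1K\sum_{k=1}^Kf(\pi^{(k)})-\mathbb E_\kappa f(\pi[\kappa])\Big|\le\frac{2NA}{K}.$$

The interpolation in Step 1 serves two purposes. It forces all entries of the table to have the same typical path, since the typical path cannot change along a segment without becoming random in between. It also tries every unilateral deviation with probability $\Omega(1/(NA))$, so a deviating agent can rarely leave that path. Along a fixed path the value is a sum over steps, and correlation between the indices of different steps has no effect. The proofs are in Appendix B.

## 4. Regret under Full-Information Feedback

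### 4.1 Algorithm

Algorithm 2 fills a table backward in time, with one stage per step. During stage $h$, the estimates $\bar V_{h+1,i}$ are frozen. The agents therefore face a fixed normal-form game at each state, with utility vectors
$$u^k_{h,i}(s)=[(r_{h,i}+P_h\bar V_{h+1,i})x^k_{h,-i}](s,\cdot). \tag{3}$$

> **Algorithm 2: Stage-based learning and replay** (agent $i$)
>
> 1. Privately draw Markov policies $c_i^0,\dots,c_i^S$, with all action distributions independent and uniform on $\Delta(\mathcal A_i)$. Play each joint policy $c^j$ once, and compute the vectors $V^{c^j}_{h,i}\in\mathbb R^S$ from the feedback.
> 2. Set $\bar V_{H+1,i}=0$. For $h=H,\dots,1$:
>    - (a) Find $\lambda\in\mathbb R^{S+1}$ with $\sum_j\lambda_j=1$ and $\sum_j\lambda_jV^{c^j}_{h+1,i}=\bar V_{h+1,i}$.
>    - (b) For $k=0,\dots,K$, obtain $x^k_{h,i}(s)$ from a fresh-for-this-stage BM-OFTRL learner at each state $s$. For $j=0,\dots,S$, play $x^k_{h,i}$ at step $h$ and $c^j_i$ at all other steps, and let $q^j$ be the step-$h$ feedback. Give the learner at $s$ the utility $\sum_j\lambda_jq^j(s,\cdot)/H$.
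>    - (c) Set $\bar V_{h,i}(s)=\frac1K\sum_{k=1}^K\langle x^k_{h,i}(s),u^k_{h,i}(s)\rangle$.
> 3. Run Algorithm 1 on the entries $k=1,\dots,K$. Play $\pi[\kappa^1],\pi[\kappa^2],\dots$ in the remaining episodes.

**Policy update.** BM-OFTRL (Anagnostides et al., 2022) is the Blum–Mansour reduction applied to optimistic follow-the-regularized-leader with the log-barrier. It starts from the uniform strategy $x^0$. Given utility vectors $u^0,\dots,u^{k-1}$, it computes for each action $a$
$$y^{k,a}=\operatorname*{argmax}_{y\in\Delta(\mathcal A_i)}\ \eta\Big\langle y,\ x^{k-1}(a)u^{k-1}+\sum_{l=1}^{k-1}x^l(a)u^l\Big\rangle+\sum_{a'}\log y(a').$$
It then plays the distribution satisfying $x^k=\sum_ax^k(a)y^{k,a}$. We take $\eta=1/(128N\sqrt A)$.

**Value update.** The vector $\bar V_{h+1,i}$ is the value of a correlated policy, which the agents cannot yet play. However, the feedback is affine in the continuation value. It is therefore enough to write $\bar V_{h+1,i}$ as an affine combination of the values of the probe policies $c^j$. Each agent uses its own coefficients, so no agreement is needed.

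### 4.2 Analysis

Let $R=513NA^{5/2}\log T$. Let $K$ be the smallest power of two that is at least $\sqrt{HRT/C}$. If $T<HCR$, the bound below holds for any play, so we assume $T\ge HCR$.

**Theorem 2.** *If all agents run Algorithm 2, then with probability at least $1-\delta$,*
$$\max_i\operatorname{SwapReg}_i^T\le9\sqrt{H^3CRT}=O\Big(NH^3S^{1/2}A^{7/4}\iota^{3/2}\sqrt T\Big).$$

Theorem 2 removes the condition from the $\widetilde O(N^2SH^4A^3T^{1/2+\alpha})$ bound of Erez et al. (2023), and also improves its dependence on $N,S,H$ and $A$. As in that work, we assume exact arithmetic and exact solution of the convex subproblems. The remaining computation per episode is polynomial in $N,H,S,A$ and $\iota$.

The proof rests on three lemmas. The first shows that the probes recover the required utilities.

**Lemma 2.** (Exact evaluation) *With probability one, Step 2(a) always has a solution, and $\sum_j\lambda_jq^j(s,\cdot)=u^k_{h,i}(s)$ in Step 2(b).*

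The second is the path-length argument of Anagnostides et al. (2022), which Mao et al. (2024) brought to Markov games.

**Lemma 3.** (Per-state swap regret) *For all $h,s,i$ and $\varphi:\mathcal A_i\to\mathcal A_i$,*
$$\sum_{k=1}^K\big\langle\varphi\diamond x^k_{h,i}(s)-x^k_{h,i}(s),\ u^k_{h,i}(s)\big\rangle\le HR.$$

The third passes from states to the whole game. For $\beta:[H]\times\mathcal S\to[0,H]$, let $J_\beta(\pi)=\mathbb E_\pi\sum_h\beta(h,s_h)$.

**Lemma 4.** (Recursion of value gaps) *Let $x$ be a table, let $\bar V_{H+1,i}=0$, and define $u$ by (3). Suppose that for all $h,s,i,\varphi$,*
$$\frac1K\sum_k\langle\varphi\diamond x^k_{h,i}(s),u^k_{h,i}(s)\rangle-\epsilon\ \le\ \bar V_{h,i}(s)\ \le\ \frac1K\sum_k\langle x^k_{h,i}(s),u^k_{h,i}(s)\rangle+2\beta(h,s). \tag{4}$$
*Then $\operatorname{Gap}(x)\le H\epsilon+2\,\mathbb E_\kappa J_\beta(\pi[\kappa])$.*

Together the lemmas give $\operatorname{Gap}(x)\le H^2R/K$, and (2) turns this into a regret bound. The fast per-state rate is what produces $\sqrt T$: a gap of order $K^{-1/2}$ would give only $T^{2/3}$. The proofs are in Appendix C.

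## 5. Regret under Bandit Feedback

### 5.1 Algorithm

Under bandit feedback, the agents must reach a state in order to learn there. For each pair $z=(h,s)$, Algorithm 3 maintains a sample budget $n_z$ and a list $\Psi_z$ of $K$ policies that reach $z$. Let $B=3HA^{3/2}\sqrt\iota$.

> **Algorithm 3: Learning with policy covers and replay**
>
> Set every $n_z=0$, and repeat the following round.
>
> 1. Set $\bar V_{H+1,i}=0$. For $h=H,\dots,1$ and each $z=(h,s)$:
>    - If $n_z=0$, make all entries at $z$ uniform and set $\bar V_{h,i}(s)=H-h+1$.
>    - Otherwise, perform $n_z$ policy updates at $z$, as described below. Repeat each iterate $K/n_z$ times to fill the table, and set
>    $$\bar V_{h,i}(s)=\min\Big\{H-h+1,\ \frac1{n_z}\sum_{k=1}^{n_z}\langle x_i^k,\hat u_i^k\rangle+\frac B{\sqrt{n_z}}\Big\}.$$
> 2. Run Algorithm 1 on the table.
> 3. Play the first $K$ scheduled policies once each, and let $\hat v_z$ be the number of visits to $z$.
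> 4. For every $z$ with $\hat v_z\ge\max\{2n_z,6\iota\}$, let $\Psi_z$ be this list of $K$ policies, and let $n_z$ be the largest power of two not exceeding $\hat v_z$.
> 5. If Step 4 changed nothing, stop and play $\pi[\kappa^1],\pi[\kappa^2],\dots$ in the remaining episodes.

**Policy update.** To reach $z=(h,s)$, the agents cycle through $\Psi_z$, following the listed policy before step $h$. Iteration $k$ uses $N$ visits to $z$. On the $i$-th visit, agent $i$ plays uniformly and every other agent $j$ plays $x^k_j$. Agent $i$ then forms the estimate
$$\hat u_i^k(a)=A_i\,\mathbf 1\{a_{h,i}=a\}\big(r_{h,i}(s,\boldsymbol a_h)+\bar V_{h+1,i}(s_{h+1})\big).$$
Starting from uniform rows $y^{1,a}$, it updates
$$y^{k+1,a}=\operatorname{Proj}_{\Delta(\mathcal A_i)}\big(y^{k,a}+\eta_zx^k_i(a)\hat u^k_i\big),\qquad\eta_z=\frac1{H\sqrt{An_z}}.$$
Its strategy $x_i^k$ is any distribution satisfying $x_i^k=\sum_ax_i^k(a)y^{k,a}$. Actions not specified here are uniform.

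All counters are functions of the observed paths, so the agents stay synchronized. In every episode they play a product Markov policy.

### 5.2 Analysis

Let $c_1=NH^5S^2A\iota^3$ and $c_2=NH^{5/2}A^{3/2}\sqrt{S\iota}$. Let $K$ be the smallest power of two that is at least $(c_2T/c_1)^{2/3}$. If $T<c_1c_2^2/H^3$, the bound below holds for any play, so we assume $T\ge c_1c_2^2/H^3$.

**Theorem 3.** *If all agents run Algorithm 3, then with probability at least $1-\delta$,*
$$\max_i\operatorname{SwapReg}^T_i=O\Big(NH^{10/3}SA^{4/3}\iota^{4/3}\,T^{2/3}\Big).$$

To our knowledge, this is the first polynomial regret guarantee for independent learners with bandit feedback in arbitrary general-sum Markov games. It needs no reachability assumption and does not use the exact interpolation of Lemma 2.

Let $\beta(z)=\min\{H,B/\sqrt{n_z}\}$, with $\beta(z)=H$ when $n_z=0$.

**Lemma 5.** (Per-state estimates) *Conditionally on the history before the updates at $z$, inequality (4) holds at $z$ with $\epsilon=0$ for all agents, except with probability at most $Ne^{-\iota}$.*

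By Lemma 4, the gap is then controlled by the expected bonus along a path. In the last round, no state is visited much more often than its budget allows, so this bonus is $\widetilde O(K^{-1/2})$. The proofs are in Appendix D.

## 6. Concluding Remarks

We have shown that independent learners can attain sublinear swap regret in every general-sum Markov game, with polynomial dependence on all parameters. This answers the question of Erez et al. (2023). The guarantees concern self-play, in which every agent follows the same protocol, and we do not claim that the exponents are optimal. It would be interesting to reach $\widetilde O(\sqrt T)$ under bandit feedback, and to obtain similar bounds for dynamics without separate learning and replay phases.

## References

- O. Abbadi, R. Laraki, P. Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113, 2026.
- I. Anagnostides, G. Farina, C. Kroer, C.-W. Lee, H. Luo, T. Sandholm. Uncoupled learning dynamics with $O(\log T)$ swap regret in multiplayer games. NeurIPS, 2022.
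- R. Aumann, M. Maschler. *Repeated Games with Incomplete Information.* MIT Press, 1995.
- Y. Bai, C. Jin, T. Yu. Near-optimal reinforcement learning with self-play. NeurIPS, 2020.
- M. Bellare, J. Rompel. Randomness-efficient oblivious sampling. FOCS, 1994.
- A. Blum, Y. Mansour. From external to internal regret. JMLR, 2007.
- Y. Cai, H. Luo, C.-Y. Wei, W. Zheng. Near-optimal policy optimization for correlated equilibrium in general-sum Markov games. arXiv:2401.15240, 2024.
- Q. Cui, K. Zhang, S. Du. Breaking the curse of multiagents in a large state space. COLT, 2023.
- C. Daskalakis, M. Fishelson, N. Golowich. Near-optimal no-regret learning in general games. NeurIPS, 2021.
- C. Daskalakis, N. Golowich, K. Zhang. The complexity of Markov equilibrium in stochastic games. COLT, 2023.
- L. Erez, T. Lancewicki, U. Sherman, T. Koren, Y. Mansour. Regret minimization and convergence to equilibria in general-sum Markov games. ICML, 2023. Corrected version with addendum: arXiv:2207.14211.
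- D. Foster, N. Golowich, S. Kakade. Hardness of independent learning and sparse equilibrium computation in Markov games. ICML, 2023.
- C. Jin, Q. Liu, Y. Wang, T. Yu. V-learning: a simple, efficient, decentralized algorithm for multiagent RL. Preprint, 2021.
- E. Lehrer. Internal correlation in repeated games. International Journal of Game Theory, 1991.
- M. Liu, G. Farina, A. Ozdaglar. Constant individual regret in general games. arXiv:2608.31166, 2026.
- W. Mao, H. Qiu, C. Wang, H. Franke, Z. Kalbarczyk, T. Başar. $\widetilde O(T^{-1})$ convergence to (coarse) correlated equilibria in full-information general-sum Markov games. arXiv:2403.07890, 2024.
- V. Syrgkanis, A. Agarwal, H. Luo, R. Schapire. Fast convergence of regularized learning in games. NeurIPS, 2015.
- J. von Neumann. Various techniques used in connection with random digits. NBS Applied Mathematics Series, 1951.
- Y. Wang, Q. Liu, Y. Bai, C. Jin. Breaking the curse of multiagency. COLT, 2023.
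- A. E. Yorulmaz, U. Aydın, T. Başar. Independent reinforcement learning in discounted Markov games. arXiv:2609.00504, 2026.
- M. Zinkevich. Online convex programming and generalized infinitesimal gradient ascent. ICML, 2003.

## Appendix A. Technical Lemmas

**Lemma 6.** (Anagnostides et al., 2022, Theorem 4.3) *Run BM-OFTRL on at most $A$ actions for $K\ge2$ iterations, with $\eta\le1/(128\sqrt A)$ and $\|u^k\|_\infty\le1$. Its swap regret is at most*
$$\frac{2A^2\log K}{\eta}+4\eta\sum_{k=1}^K\|u^k-u^{k-1}\|_\infty^2-\frac1{2048A\eta}\sum_{k=2}^K\|x^k-x^{k-1}\|_1^2 .$$

**Lemma 7.** (Tail bounds)

*(a) If $X$ is a sum of independent Bernoulli variables with total mean $\mu$, then $\mathbb P(X\le\mu/2)\le e^{-\mu/8}$, and $\mathbb P(X\ge y)\le2^{-y}$ for $y\ge6\mu$.*

*(b) If $X$ is a sum of $n$ martingale differences, each conditionally supported in an interval of length $L$, then $\mathbb P(X\ge y)\le e^{-2y^2/(nL^2)}$.*

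*(c) If $d$ is even and $X$ is a sum of $n$ variables in $[0,1]$ that are $d$-wise independent, then $\mathbb P(|X-\mathbb EX|\ge2\sqrt{dn})\le2e^{-d}$.*

*Proof.* Parts (a) and (b) are the Chernoff and Azuma–Hoeffding inequalities. In (c), the $d$-th central moment is the same as under full independence. Integrating Hoeffding's tail bound shows that it is at most $2(n/2)^{d/2}(d/2)!\le2(nd/4)^{d/2}$. Markov's inequality then gives the bound $2\cdot4^{-d}\le2e^{-d}$. ∎

## Appendix B. Proofs for Section 3

**Proof of Lemma 1.** We first find a common typical path. Since $\max_p\mu(p)\ge\|\mu\|_2^2$ and $D<1/4$, each $\mu^{k,j}$ has a mode of mass greater than $3/4$.

Passing from $j$ to $j+1$ changes each action distribution by at most $1/G$ in total variation. Coupling the $NH$ action draws of an episode shows that $\mu^{k,j}$ and $\mu^{k,j+1}$ are at total variation distance at most $NH/G=1/2$. Distinct modes would force a distance greater than $1/2$, so the two modes agree.

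The policy $\rho^{k,0}$ is uniform for every $k$. Hence all the laws have the same mode $p^*=(s_1^*,\dots,s_H^*)$, and
$$\sum_{k,j}\big(1-\mu^{k,j}(p^*)\big)\le D<\tfrac14. \tag{5}$$

We next bound the chance that a deviation leaves $p^*$. For $h<H$, define
$$\ell_h^k=\max_{i,a_i}\ \mathbb P\big(s_{h+1}\ne s^*_{h+1}\ \big|\ s_h=s_h^*,\ a_i,\ \boldsymbol a_{-i}\sim x^k_{h,-i}(s_h^*)\big).$$
Take $j^*=G-2H$, so that $\rho^{k,j^*}$ gives weight $1/N$ to the uniform distribution. Let $\theta_h^k$ be the probability, under this policy, of moving from $s_h^*$ to a state other than $s^*_{h+1}$.

Consider the event that the maximizing agent draws the maximizing action from its uniform component while all other agents follow $x^k$. It has probability at least $\frac1{NA}(1-\frac1N)^{N-1}\ge\frac1{eNA}$. Therefore $\ell_h^k\le eNA\,\theta_h^k$. Moreover,
$$1-\mu^{k,j^*}(p^*)=\sum_{h<H}\theta_h^k\prod_{h'<h}(1-\theta_{h'}^k)\ \ge\ \mu^{k,j^*}(p^*)\sum_{h<H}\theta_h^k\ \ge\ \frac34\sum_{h<H}\theta_h^k .$$
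Summing over $k$ and using (5) gives
$$\sum_k\sum_{h<H}\ell_h^k\le\frac{eNA}3\le NA. \tag{6}$$

Now fix a test function $f$, with modification $\phi$ and rewards $g_h$. Define
$$f^*(\kappa)=\sum_h\mathbb E_{\boldsymbol a\sim\phi\diamond x_h^{\kappa_h}(s_h^*)}\,g_h(s_h^*,\boldsymbol a),\qquad L(\kappa)=\sum_{h<H}\ell_h^{\kappa_h}.$$
Draw the joint actions appearing in $f^*(\kappa)$ in advance, and use them in an episode of $\phi\diamond\pi[\kappa]$ whenever $s_h=s_h^*$. The episode leaves $p^*$ with probability at most $L(\kappa)$. If it stays on $p^*$, the two realized sums coincide. Both sums lie in $[0,1]$, so
$$|f(\pi[\kappa])-f^*(\kappa)|\le L(\kappa).$$

Both $f^*$ and $L$ are sums of functions of single coordinates of $\kappa$. Their averages over the diagonal therefore equal their averages over $[K]^H$. The difference in the lemma is thus at most $2\,\mathbb E_\kappa L(\kappa)$, which is at most $2NA/K$ by (6). ∎

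**Proof of Theorem 1.** Condition on the table. The pairs of episodes in Step 2 are independent, and the two paths within a pair are independent and identically distributed. Given the set of pairs that disagree, the recorded bits are therefore independent and fair.

Suppose Step 3 is executed. Then $\psi$ is uniform among polynomials of degree less than $dH$, so its values at any $dH$ distinct points are independent and uniform. The vectors $\kappa^t$ are thus uniform on $[K]^H$ and $d$-wise independent. By Lemma 7(c) and a union bound over $f$ and $n$, all the deviations are at most $2\sqrt{dn}$, except with probability $2T|\mathcal F|e^{-d}$.

Suppose Step 4 is executed and $D<1/4$. By Lemma 1, each complete cycle contributes at most $2NA$ to the deviation. Each of the remaining $n\bmod K$ episodes contributes at most 1.

Finally, if $D\ge1/4$, the number of recorded bits has mean at least $2b$. By Lemma 7(a), Step 4 is then executed with probability at most $e^{-b/4}\le e^{-d}$, using $m\ge4$.

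Since $|\mathcal F|\le2NA^{HSA}$, the total failure probability is at most $5NTA^{HSA}e^{-d}$. This is at most $e^{-\iota}$, because $\log(5NT)\le\iota$, $\log A\le\iota/2$, and $d\ge2HSA\iota\ge HSA\iota/2+2\iota$. ∎

## Appendix C. Proofs for Section 4

**Proof of Lemma 2.** Fix $h$ and $i$. The map $F(\pi)=V^\pi_{h,i}\in\mathbb R^S$ is a polynomial on $\Pi$, which is a product of simplices. Let $\mathcal L$ be the affine hull of $F(\Pi)$.

Suppose that $F(c^0),\dots,F(c^{j-1})$ span a proper affine subspace $\mathcal L'$ of $\mathcal L$. Some affine function vanishes on $\mathcal L'$ but not on all of $F(\Pi)$. Its composition with $F$ is a polynomial that is not identically zero on $\Pi$, so its zero set has measure zero. Hence $F(c^j)\notin\mathcal L'$ almost surely. Since $\dim\mathcal L\le S$, the $S+1$ probes span $\mathcal L$ almost surely. This holds simultaneously for all $h$ and $i$.

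We now show by backward induction that $\bar V_{h,i}=\mathbb E_\kappa V_{h,i}^{\pi[\kappa]}$. The right side depends only on the table entries at steps $h$ and later, and the claim is trivial at $H+1$.

If the claim holds at $h+1$, then $\bar V_{h+1,i}$ is an average of value vectors of product policies. It lies in their affine hull, so $\lambda$ exists. The feedback in Step 2(b) is
$$q^j=[(r_{h,i}+P_hV^{c^j}_{h+1,i})x^k_{h,-i}].$$
Since $\sum_j\lambda_j=1$, the combination $\sum_j\lambda_jq^j$ equals (3). Step 2(c) is then equation (1) for the identity modification, which proves the claim at $h$. ∎

**Proof of Lemma 3.** Fix $(h,s)$. By Lemma 2, the learners play a fixed normal-form game with payoffs $(r_{h,i}+P_h\bar V_{h+1,i})(s,\cdot)/H\in[0,1]$. Let $\mathrm{Reg}_i$ be agent $i$'s swap regret in this game, and set
$$\Gamma_i=\sum_{k=2}^K\|x_i^k-x_i^{k-1}\|_1^2,\qquad\Gamma=\sum_i\Gamma_i,\qquad E=\frac{2A^2\log K}{\eta}+4\eta .$$
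For $k\ge2$, the normalized utility vector of agent $i$ changes by at most $\sum_{j\ne i}\|x_j^k-x_j^{k-1}\|_1$ in the sup norm. For $k=1$ it changes by at most 1. Our choice of $\eta$ gives $1/(2048A\eta)=8\eta N^2$. Lemma 6 and the Cauchy–Schwarz inequality therefore yield
$$\mathrm{Reg}_i\le E+4\eta N\Gamma-8\eta N^2\Gamma_i .$$
Swap regrets are non-negative, so summing over $i$ gives $0\le NE-4\eta N^2\Gamma$. Thus $4\eta N\Gamma\le E$, and $\mathrm{Reg}_i\le2E\le R$. Multiplying by $H$ proves the lemma. ∎

**Proof of Lemma 4.** Fix $i$ and $\phi$. By (1) and the left inequality in (4),
$$W^\phi_{h,i}(s)\le\bar V_{h,i}(s)+\epsilon+\max_{s'}\big(W^\phi_{h+1,i}-\bar V_{h+1,i}\big)(s').$$
Backward induction gives $W_{1,i}^\phi(s_1)\le\bar V_{1,i}(s_1)+H\epsilon$.

Let $U_h$ be the value of $\pi[\kappa]$, averaged over $\kappa$, when the reward is $r_{h,i}+2\beta(h,\cdot)$. It satisfies (1) with this reward and the identity modification. The right inequality in (4) gives $\bar V_{h,i}\le U_h$ by backward induction. Since
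$$U_1(s_1)=\mathbb E_\kappa\big[V_{1,i}^{\pi[\kappa]}(s_1)+2J_\beta(\pi[\kappa])\big],$$
the two bounds prove the lemma. ∎

**Proof of Theorem 2.** The assumption $T\ge HCR$ ensures $2\le K\le T$. By Lemmas 2 and 3, inequality (4) holds with $\epsilon=HR/K$ and $\beta=0$. Lemma 4 gives $\operatorname{Gap}(x)\le H^2R/K$.

Steps 1 and 2 take $(S+1)(1+H(K+1))\le CK$ episodes, and scheduling takes at most $CK$ more. Each of these episodes adds at most $H$ to the regret. By (2), with probability at least $1-e^{-\iota}\ge1-\delta$,
$$\begin{aligned}\operatorname{SwapReg}_i^T&\le2HCK+\frac{H^2RT}{K}+4H\sqrt{dT}+\frac{4HNAT}{K}+2HK\\&\le3HCK+\frac{2H^2RT}{K}+4H\sqrt{dT}\end{aligned}$$
for every $i$. By the choice of $K$, the last three terms are at most $6$, $2$ and $1$ times $\sqrt{H^3CRT}$, respectively. ∎

## Appendix D. Proofs for Section 5

**Proof of Lemma 5.** By construction, $0\le\bar V_{h+1,i}\le H-h$. The entries of the vectors (3) therefore lie in $[0,H-h+1]$. This proves (4) when $n_z=0$.

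Let $n=n_z>0$, and drop the indices $h,s,i$. Repeating the iterates does not change their averages, so we may average over $k\in[n]$.

The strategies of iteration $k$ are fixed before that iteration starts. Whether an episode reaches $z$ is decided before the step-$h$ actions are drawn. Hence $\hat u^k$ has conditional mean $u^k$. It has at most one nonzero entry, and that entry lies in $[0,AH]$.

Apply the regret bound for projected gradient ascent (Zinkevich, 2003) to each row, and use $x^k=\sum_ax^k(a)y^{k,a}$. Writing $e_a$ for the point mass on $a$, we obtain for every $\varphi$
$$\sum_k\langle\varphi\diamond x^k-x^k,\hat u^k\rangle=\sum_a\sum_k\langle e_{\varphi(a)}-y^{k,a},\,x^k(a)\hat u^k\rangle\le\frac A{\eta_z}+\frac{\eta_znA^2H^2}2\le\frac B2\sqrt n .$$
By Lemma 7(b), for all $\varphi$ simultaneously,
$$\Big|\sum_k\langle\varphi\diamond x^k,\hat u^k-u^k\rangle\Big|\le AH\sqrt{An\iota}=\frac B3\sqrt n,$$
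except with probability $2A^Ae^{-2A\iota}\le e^{-\iota}$.

These two bounds give
$$\frac1n\sum_k\langle\varphi\diamond x^k,u^k\rangle\le\frac1n\sum_k\langle x^k,\hat u^k\rangle+\frac B{\sqrt n}.$$
The left side is also at most $H-h+1$, so the left inequality in (4) holds with $\epsilon=0$.

Taking $\varphi$ to be the identity in the concentration bound gives $\bar V\le\frac1n\sum_k\langle x^k,u^k\rangle+\frac{4B}{3\sqrt n}$. Together with $\bar V\le H$, this proves the right inequality in (4). A union bound over the agents completes the proof. ∎

**Proof of Theorem 3.** The assumption on $T$ gives $K\ge c_2^2/H^2\ge S\iota$. It also gives $T\ge8A$, and hence $K\le2(T\sqrt A)^{2/3}\le T$. For the analysis, we let the algorithm continue past episode $T$ if necessary.

Each update of $n_z$ either makes it positive or at least doubles it, and always $n_z\le K$. The number of rounds is therefore at most
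$$M=SH(1+\log_2K)+1\le2SHT.$$

*Good events.* In each round, let $v_z$ be the expectation of $\hat v_z$ given the schedule. We require the following.

1. The conclusion of Lemma 5 holds at every $z$.
2. The conclusion of Theorem 1 holds, with $J_\beta/H^2$ as the additional test function.
3. For every $z$, $\hat v_z<6\max\{v_z,\iota\}$.
4. The bonuses collected in Step 3 satisfy $\sum_{t\le K}J_\beta(\pi[\kappa^t])\le\sum_z\hat v_z\beta(z)+H^2\sqrt{K\iota}$.
5. For every $z$ with $n_z>0$, the required $Nn_z$ visits occur within $12N$ passes through $\Psi_z$.

By Lemma 7(a), event 3 fails with probability at most $e^{-\iota}$ for each $z$. By Lemma 7(b), event 4 fails with probability at most $e^{-\iota}$.

For event 5, suppose event 3 held in the round when $\Psi_z$ was stored. In that round $\hat v_z\ge6\iota$, so $v_z>\iota$ and $v_z>\hat v_z/6\ge n_z/6$. The expected number of visits in $12N$ passes is then at least $\max\{2Nn_z,12N\iota\}$. By Lemma 7(a), event 5 fails at $z$ with probability at most $e^{-\iota}$.

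The total failure probability is at most
$$M\big(2+SH(N+2)\big)e^{-\iota}\le6NS^2H^2Te^{-\iota}\le\delta.$$
Assume from now on that all these events hold.

*Cost of learning.* A round takes at most $12NSHK+CK+K\le2CK$ episodes. All rounds together contribute at most $2HMCK=O(c_1K)$ to the regret.

*Gap of the final table.* In the last round, every $z$ has $\hat v_z<6\iota$ or $\hat v_z<2n_z$. In the first case $\hat v_z\beta(z)\le6\iota H$. In the second, $\hat v_z\beta(z)\le B\sqrt{2\hat v_z}$. Since $\sum_s\hat v_{(h,s)}=K$ for each $h$, the Cauchy–Schwarz inequality gives
$$\sum_z\hat v_z\beta(z)\le6\iota SH^2+BH\sqrt{2SK}.$$
Combine this with event 4, and with event 2 at $n=K$, to get
$$\mathbb E_\kappa J_\beta(\pi[\kappa])\le\frac{6\iota SH^2}{K}+BH\sqrt{\frac{2S}K}+H^2\Big(\sqrt{\frac\iota K}+2\sqrt{\frac dK}+\frac{2NA}K\Big)=O\Big(\frac{c_2}{\sqrt K}\Big),$$
where the last step uses $K\ge S\iota$. By event 1 and Lemma 4, $\operatorname{Gap}(x)=O(c_2/\sqrt K)$.

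*Total regret.* Since $K\le T$, the other terms in (2) are $O(c_1K+c_2T/\sqrt K)$. Therefore, for every agent $i$,
$$\operatorname{SwapReg}_i^T=O\Big(c_1K+\frac{c_2T}{\sqrt K}\Big)=O\big(c_1^{1/3}c_2^{2/3}T^{2/3}\big)=O\big(NH^{10/3}SA^{4/3}\iota^{4/3}T^{2/3}\big).\qquad∎$$
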